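\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\tor}{\mathbf T^2}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{On 2d Euler flows with finite Fourier support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgindi, Hu and \v Sver\'ak that a 2d Euler flow on a torus with finitely many Fourier modes is steady, with its frequencies on a line or a circle. The proof rests on maximizing one scalar product.
\end{abstract}

\section{Introduction}

This note concerns the 2d incompressible Euler equation
\begin{equation}\label{euler}
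u_t+u\cdot\nabla u+\nabla P=0\,,\qquad \dv u=0
\end{equation}
for velocity fields of zero mean on $\tor=\R^2/2\pi\Z^2$. Two Fourier modes do not interact if their frequencies are parallel or have equal length. A field whose frequencies all lie on one line through the origin, or on one circle centered at the origin, is therefore steady.

Can a solution stay within finitely many modes in any other way, through cancellations between different interactions? Elgindi, Hu and \v Sver\'ak \cite[Theorem 5.1]{EHS} proved that it cannot. This theorem is the basis of their description of the long-time behavior of the partially damped equation
\begin{equation}\label{damped}
u_t+u\cdot\nabla u+\nabla P=\nu Yu\,,\qquad \dv u=0\,,\qquad u|_{t=0}=u_0\,.
\end{equation}
Here $\nu>0$, and $Y$ vanishes on the modes in a finite set $K=-K\subset\Z^2$ and acts as $\Delta$ on all other modes.

The proof in \cite{EHS} reduces the theorem to a statement about finite planar sets. If a set $S$ lies on no such line or circle, then some point outside $S$ is the sum of exactly one interacting pair from $S$. This is established by two arguments about the convex hull of $S$. The first orders the points of $S$ along each side, and concludes that the boundary contains only the vertices and that these lie on a circle. The second excludes interior points, using the norm whose unit ball is the hull. Kishimoto and Yoneda \cite[Proposition 3.1]{KY} follow the same two steps in the planar part of their 3d classification. We know of no other proof. Related rigidity results, for invariant Gaussian measures and for viscous flows on cylinders, appear in \cite{Liu} and \cite{LLZ}.

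We keep the reduction of \cite{EHS} and replace both convexity arguments by one choice:
\begin{quote}
\emph{among the interacting pairs $(k,l)$ in which $k$ is a longest vector of $S$, take one with the largest scalar product $k\cdot l$.}
\end{quote}
A few lines then show that $k+l$ is the required point, see Theorem~\ref{main}. The proof does not need analyticity in time or the symmetry $S=-S$, both of which are used in \cite{EHS}. In particular, it covers complex-valued solutions, for which the result is asserted in \cite{EHS} without proof.

The whole argument is in Section~\ref{modes} and depends only on Section~\ref{prelim}. For completeness, Section~\ref{finite} derives the application to~\eqref{damped}. There we follow \cite{EHS} and claim nothing new. The independent results of \cite{EHS} for infinite sets $K$ are not discussed.

\section{Preliminaries}\label{prelim}

All velocity fields are assumed to have zero mean. This normalization is implicit in \cite{EHS} and explicit in \cite{KY}. The mean $U$ of a real solution is conserved, and it is removed by passing to $u(x+tU,t)-U$. Without the normalization, the steady states below would become traveling waves.

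We write the vorticity as
\[
\om=\curl u=\sum_{k\in\Z^2\setminus\{0\}}\hat\om(k,t)\,e^{ik\cdot x}\,.
\]
Then $\hat u(k)=-ik^\perp|k|^{-2}\hat\om(k)$, where $k^\perp=(-k_2,k_1)$. Thus $\om$ determines $u$, and both have the same \emph{Fourier support}
\[
S(t)=\{k:\ \hat\om(k,t)\neq0\}\,.
\]
Suppose that the sets $S(t)$ lie in a fixed finite set. The $m$-th Fourier coefficient of $u\cdot\nabla\om$ is $\sum_{p+q=m}(p^\perp\cdot q)|p|^{-2}\hat\om(p)\hat\om(q)$. Combining the terms $(p,q)$ and $(q,p)$, we can write the vorticity form $\om_t+u\cdot\nabla\om=0$ of~\eqref{euler} as the standard system
\begin{equation}\label{ode}
\frac{d}{dt}\hat\om(m,t)=\sum_{\substack{\{p,q\}\subset S(t)\\ p+q=m}}
(p^\perp\cdot q)\left(\frac1{|q|^2}-\frac1{|p|^2}\right)\hat\om(p,t)\,\hat\om(q,t)\,,
\end{equation}
where the sum runs over unordered pairs. The coefficients solve a finite system of polynomial ODEs, so they are $C^1$ in time. (For a weak solution this holds after a change on a null set of times.)

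We say that two non-zero vectors $p,q$ \emph{interact} if they are not parallel and $|p|\neq|q|$. These are exactly the pairs with a non-zero coefficient in~\eqref{ode}. Following \cite{EHS}, we call a set \emph{degenerate} if it is contained in a line through the origin or in a circle centered at the origin. A degenerate set contains no interacting pair.

\section{Damping on all but finitely many frequencies}\label{finite}

In this section all fields are real. Let $\mathcal E_{K,E,I}$ be the set of steady solutions $v$ of~\eqref{euler} with Fourier support in $K$, energy $\frac12\int|v|^2=E$, and enstrophy $\int|\curl v|^2=I$. We write $\|v\|_s=\|(-\Delta)^{s/2}v\|_{L^2}$ and denote the $L^2$ scalar product by $(\cdot,\cdot)$.

\begin{theorem}[{\cite[Theorem 3.1]{EHS}}]\label{longtime}
Let $K=-K$ be finite and let $u_0\in L^2$ be divergence-free. Problem~\eqref{damped} has exactly one solution in $C([0,\infty),L^2)\cap L^2_{\rm loc}([0,\infty),H^1)$. It is smooth for $t>0$ and satisfies
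\[
\tfrac12\|u(t)\|_0^2-\nu\int_0^t(Yu,u)\,dt'=\tfrac12\|u_0\|_0^2\,.
\]
The set $\{u(t):t\ge1\}$ is precompact in every $C^n$. The limit points of $u(t)$ as $t\to\infty$ all lie in one connected component of $\mathcal E_{K,E,I}$, where $E$ and $I$ are the limits of the energy and the enstrophy. If $K$ is degenerate and $I$ is small enough in terms of $K$ and $\nu$, then $u(t)$ converges exponentially in every $C^n$.
\end{theorem}

\begin{proof}
We begin with the classical 2d energy method \cite{Lad}. Smooth solutions and Fourier--Galerkin approximations satisfy
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|_0^2=\nu(Yu,u)\le0\,,\qquad
\frac12\frac d{dt}\|\om\|_0^2=\nu(Y\om,\om)\le0\,.
\end{equation}
Since $K$ is finite, $(Yv,v)\le-\|v\|_1^2+C\|v\|_0^2$. Hence, for each integer $s\ge0$,
\begin{equation}\label{hs}
\frac d{dt}\|u\|_s^2+\nu\|u\|_{s+1}^2\le C_s\bigl(1+\|u\|_s^2\bigr)\|u\|_s^2\,.
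\end{equation}
Indeed, the non-linear term drops out for $s=0,1$. For $s\ge2$ it is bounded by $C\|u\|_s^2\|u\|_{s+1}$, because $H^s$ is an algebra.

Suppose that $\int_t^{t+1}\|u\|_s^2$ is bounded for $t\ge\delta$, where $0<\delta<1$. For $t\ge2\delta$, apply Gronwall's inequality to~\eqref{hs}, starting from a time in $[t-\delta,t]$ at which $\|u\|_s$ is smallest. This bounds $\|u(t)\|_s$ uniformly for $t\ge 2\delta$, and integrating~\eqref{hs} then bounds $\int_t^{t+1}\|u\|_{s+1}^2$. The hypothesis holds for $s=0$ by~\eqref{energy}, so induction gives
\begin{equation}\label{bounds}
\sup_{t\ge\delta}\|u(t)\|_s<\infty\qquad\text{for all $s$ and all $\delta>0$,}
\end{equation}
uniformly in the approximation. The equation then bounds the time derivatives as well.

A subsequence of the approximations therefore converges to a solution which is smooth for $t>0$, satisfies~\eqref{energy} and~\eqref{bounds}, and lies in $L^2_{\rm loc}([0,\infty),H^1)$. Each Fourier coefficient of the approximations is uniformly Lipschitz in $t\ge0$, so $u(t)\rightharpoonup u_0$ as $t\to0$. The convergence is strong because $\|u(t)\|_0\le\|u_0\|_0$, and the energy identity follows. If $w$ is the difference of $u$ and another solution in the stated class, Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C\|w\|_0\|w\|_1$ gives $w_t\in L^2_{\rm loc}([0,\infty),H^{-1})$ and
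\[
\frac d{dt}\|w\|_0^2\le C\bigl(1+\|u\|_1^2\bigr)\|w\|_0^2\,.
\]
Hence $w=0$.

Precompactness follows from~\eqref{bounds}, and the limits $E,I$ exist by~\eqref{energy}. Let $u(t_j)\to z$ with $t_j\to\infty$. A subsequence of $u(t_j+\cdot)$ converges smoothly on $\tor\times[0,1]$ to a solution $\bar u$ with $\bar u(0)=z$, constant energy $E$ and constant enstrophy $I$. By~\eqref{energy} we have $(Y\bar u,\bar u)=0$. Thus $\bar u$ has Fourier support in $K$ and solves~\eqref{euler}. Theorem~\ref{main} shows that $\bar u$ is steady, so $z\in\mathcal E_{K,E,I}$. The limit set of a continuous precompact trajectory is connected, so it lies in one component.

Finally, let $K$ be degenerate. Split $\om=\om_K+\om_D$ and $u=u_K+u_D$ into the modes inside and outside $K$. Then $u_K\cdot\nabla\om_K=0$, and so
\begin{equation}\label{split}
\om_t=-u\cdot\nabla\om_D-u_D\cdot\nabla\om_K+\nu\Delta\om_D\,.
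\end{equation}
We pair this with $\om_D$ and use $\|\nabla\om_K\|_{L^\infty}\le c_K\|\om\|_0$ and $\|u_D\|_0\le\|\om_D\|_0\le\|\om_D\|_1$ to obtain
\[
\frac12\frac d{dt}\|\om_D\|_0^2\le\bigl(c_K\|\om\|_0-\nu\bigr)\|\om_D\|_0^2\,.
\]
If $c_K\sqrt I<\nu$, then $\om_D$ decays exponentially in $L^2$, and hence in every $H^s$ by interpolation with~\eqref{bounds}. By~\eqref{split} so does $\om_t$, which proves the last assertion.
\end{proof}

\section{Euler flows with finite Fourier support}\label{modes}

\begin{theorem}[{\cite[Theorem 5.1]{EHS}}]\label{main}
Let $u$ be a real or complex solution of~\eqref{euler} with zero mean on a time interval, and suppose that its Fourier supports $S(t)$ lie in a fixed finite set. Then $u$ does not depend on $t$, and its Fourier support is contained in a line through the origin or in a circle centered at the origin.
\end{theorem}

\begin{proof}
As in \cite{EHS}, we deduce the theorem from the following statement.
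\begin{itemize}
\item[$(*)$] \emph{Every finite non-degenerate set $S\subset\R^2\setminus\{0\}$ contains an interacting pair $\{k,l\}$ such that $k+l\notin S$ and no other interacting pair in $S$ has the same sum.}
\end{itemize}
Suppose that some of the sets $S(t)$ are non-degenerate, and let $S(t_0)$ be one of these with the most elements. For $t$ near $t_0$ we have $S(t)\supset S(t_0)$ by continuity, and hence $S(t)=S(t_0)$ by maximality. Apply $(*)$ to $S(t_0)$ and put $m=k+l$. Then $\hat\om(m,t)=0$ near $t_0$, while the right-hand side of~\eqref{ode} has exactly one non-zero term at $t_0$. This is impossible, so every $S(t)$ is degenerate. All terms on the right of~\eqref{ode} then vanish, and $u$ is steady.

We now prove $(*)$. Let $R=\max_{p\in S}|p|$ and let $\Gamma$ be the circle $\{|p|=R\}$. Call an ordered pair $(k,l)$ \emph{admissible} if $k\in S\cap\Gamma$, $l\in S\setminus\Gamma$, and $k,l$ are not parallel. Such a pair interacts. Admissible pairs exist: both $S\cap\Gamma$ and $S\setminus\Gamma$ are non-empty, and if each point of the first were parallel to each point of the second, then $S$ would lie on a line through the origin.

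Choose an admissible pair $(k,l)$ for which $k\cdot l$ is largest. By this choice,
\begin{equation}\label{key}
p\in S\ \text{ and }\ k\cdot p>k\cdot l\qquad\Longrightarrow\qquad p\in\Gamma\cup\R k\,.
\end{equation}

\smallskip\noindent
\emph{Step 1. The point $m=k+l$ is not in $S$.}

\smallskip\noindent
We have $k\cdot m>k\cdot l$, and $m$ is parallel to neither $k$ nor $l$. If $m\in S$, then $m\in\Gamma$ by~\eqref{key}, so $(m,l)$ is admissible. But $m\cdot l=k\cdot l+|l|^2>k\cdot l$, contrary to maximality.

\smallskip\noindent
\emph{Step 2. No other interacting pair in $S$ has sum $m$.}

\smallskip\noindent
Suppose that $\{p,q\}$ is such a pair. Neither point equals $k$ and both have length at most $R$, so $k\cdot p<R^2$ and $k\cdot q<R^2$. These two numbers add up to $R^2+k\cdot l$, so each exceeds $k\cdot l$. By~\eqref{key}, $p$ and $q$ lie in $\Gamma\cup\R k$. Since they interact, they are not both on $\Gamma$ and not both on $\R k$. We may therefore assume that $p\in\Gamma$ and $q=sk$ with $|s|<1$. Then $(p,q)$ is admissible, and $l=p+q-k$ gives
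\[
p\cdot q-k\cdot l=(k-p)\cdot(k-q)=(1-s)\,(R^2-k\cdot p)>0\,.
\]
This again contradicts maximality.
\end{proof}

\begin{remark}
For a weak solution which is continuous in time with values in $L^2$, it suffices that each $S(t)$ is finite, with no common bound. In this case~\eqref{ode} still holds at every time, and the times at which $S(t)$ is non-degenerate form an open set. That set is covered by the closed sets $\{t:S(t)\subset[-N,N]^2\}$, $N=1,2,\dots$. If it were non-empty, Baire's theorem would give an interval in it on which the supports are uniformly bounded, contradicting Theorem~\ref{main}.
\end{remark}

\begin{remark}
The proof uses only which coefficients in~\eqref{ode} vanish, and $(*)$ does not involve the lattice. It therefore applies without change on any flat torus, and when $|k|^{-2}$ in the Biot--Savart law is replaced by any positive injective function of $|k|$. The choice $|k|^{-1}$ gives the surface quasi-geostrophic equation.
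\end{remark}

\end{document}
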